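\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Es}{E^{\mathrm{sym}}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\dirr}{\operatorname{decIrr}^\tau}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\CC}{\operatorname{CC}}
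\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Laminations and generic functions for arbitrary surfaces]{Laminations and generic Caldero-Chapoton functions for arbitrary marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the generically $\tau$-reduced decorated components, and their Caldero-Chapoton functions with principal coefficients, for Jacobian algebras of arbitrary marked surfaces. Closed surfaces are included. Every Jacobi-finite non-degenerate potential is allowed, except on the two tori with one marked point, where we use the standard potentials. The generic functions are the bangle functions unless the surface is closed with one puncture. In that case each notched arc contributes an explicit factor determined by the dimension of the Jacobian algebra, and this factor is $1$ for Labardini-Fragoso's potential. Previously the equality was known for surfaces with non-empty boundary. An example shows that the restriction on the tori cannot be dropped.
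\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

\subsection{Overview}
Let $T$ be a tagged triangulation of a marked surface $\Sigma$, and let $Q_T$ be its quiver. We compare two families of Laurent polynomials which have been proposed as bases of the cluster algebra of $\Sigma$. The \emph{bangle functions} of Musiker, Schiffler and Williams \cite{MSW2} are indexed by the laminations of $\Sigma$. The \emph{generic Caldero-Chapoton functions} of Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} are indexed by the generically $\tau$-reduced decorated components of a Jacobian algebra of $Q_T$.

For unpunctured surfaces, Gei{\ss}, Labardini-Fragoso and Schr\"oer \cite[Theorems~1.7 and 1.8]{GLFS2} matched the two index sets and proved that the two families agree. Gei{\ss}, Labardini-Fragoso and Wilson \cite{GLW1,GLW2} extended this to punctured surfaces with non-empty boundary. These proofs rest on the module theory of a gentle or skewed-gentle Jacobian algebra, which is constructed with the help of the boundary.

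We remove the assumption on the boundary, and we determine how the answer depends on the potential.

\subsection{Suitable potentials}
We work over $\C$. Marked surfaces are those of \cite{FST}, so they may have punctures and may be closed. We call a potential $W$ on $Q_T$ \emph{suitable} if the following hold:
\begin{itemize}
\item[(i)] $W$ is non-degenerate, and its Jacobian algebra $A$ is finite-dimensional.
\item[(ii)] If $\Sigma$ is a torus with exactly one marked point, then $W$ is right equivalent to a \emph{standard} potential. This means the sum of the $3$-cycles given by the internal triangles of $T$ plus, if the marked point is a puncture, a power series in the cycle surrounding it.
\end{itemize}
Every $Q_T$ has a suitable potential, see \cite{GLFS1,LF1,LF2,L1}. Throughout the introduction $W$ is suitable, and $Q_T$ has $n$ vertices.

\subsection{Laminations and generically $\tau$-reduced components}
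A \emph{curve} is a tagged arc or an essential simple loop, and a \emph{lamination} is a finite sum $L=\sum m_\lambda\lambda$ of pairwise compatible curves with $m_\lambda\in\N$. Shear coordinates identify the set $\Lam(\Sigma)$ of laminations with $\Z^n$. Likewise, $g$-vectors identify the set $\dirr(A)$ of generically $\tau$-reduced decorated components with $\Z^n$. Composition gives a bijection
\[
Z_T\colon \Lam(\Sigma)\to\dirr(A).
\]
Our first result says that $Z_T$ respects the structure on both sides. We write $\Es$ for the symmetrized $E$-invariant and $\Int$ for the geometric intersection number.

\begin{Thm}\label{main1}
For every marked surface $\Sigma$ the following hold:
\begin{itemize}
\item[(i)] For each lamination $L=\sum m_\lambda\lambda$ the components $Z_T(\lambda)$ are indecomposable, and
\[
Z_T(L)=\overline{\textstyle\bigoplus_\lambda Z_T(\lambda)^{m_\lambda}}.
\]
\item[(ii)] Two curves $\lambda$ and $\mu$ are compatible if and only if $\Es(Z_T(\lambda),Z_T(\mu))=0$.
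\item[(iii)] If $\lambda$ or $\mu$ is a loop, then $\Es(Z_T(\lambda),Z_T(\mu))=\Int(\lambda,\mu)$.
\end{itemize}
\end{Thm}

\subsection{Bangle functions and generic functions}
Let $X_L^T$ be the bangle function of $L$, and let $\CC(Z)$ be the generic Caldero-Chapoton function of $Z$. Both are taken with principal coefficients $y_1,\ldots,y_n$. Set
\[
\cB_T:=\{X_L^T\mid L\in\Lam(\Sigma)\},\qquad \cG_T:=\{\CC(Z)\mid Z\in\dirr(A)\}.
\]

\begin{Thm}\label{main2}
Assume that $\Sigma$ is not a closed surface with exactly one puncture. Then
\[
\CC(Z_T(L))=X_L^T
\]
for all $L\in\Lam(\Sigma)$.
\end{Thm}

Now let $\Sigma$ be closed with exactly one puncture. After changing all tags we can assume that the arcs of $T$ are plain. The notched arcs are then out of reach of flips, and $Q_T$ has infinitely many inequivalent non-degenerate potentials \cite{GLM,L2}. Let $\nu(L)$ be the number of notched arcs in $L$, counted with multiplicity, and set $q:=(y_1\cdots y_n)^2$.

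\begin{Thm}\label{main3}
Let $\Sigma$ be a closed surface with exactly one puncture. Then $\dim(A)=4mn^2$ for an integer $m\ge1$, and
\[
\CC(Z_T(L))=(1+q+\cdots+q^{m-1})^{2\nu(L)}\,X_L^T
\]
for all $L\in\Lam(\Sigma)$. Every $m\ge 1$ occurs, and Labardini-Fragoso's potential has $m=1$.
\end{Thm}

Setting all $y_i=1$ gives the coefficient-free statements. The factor in Theorem~\ref{main3} then becomes $m^{2\nu(L)}$.

\begin{Cor}\label{main4}
We have $\cB_T=\cG_T$, except when $\Sigma$ is closed with exactly one puncture and $\dim(A)>4n^2$.
\end{Cor}

Condition (ii) in the definition of a suitable potential is needed.

\begin{Prop}\label{main5}
Let $\Sigma$ be the torus with one boundary component and one marked point, and let $\gamma$ be the loop parallel to the boundary. There is a Jacobi-finite non-degenerate potential on $Q_T$ for which
\[
\CC(Z_T(\gamma))=X_\gamma^T+y_1y_2y_3y_4 .
\]
\end{Prop}

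Apart from this example we do not study non-standard potentials on the two exceptional tori. We also do not consider infinite-dimensional Jacobian algebras.

\subsection{Earlier work and methods}
For surfaces with non-empty boundary, Theorem~\ref{main1} is contained in \cite{GLW1}, which also computes $\Es$ for two tagged arcs. For such surfaces the coefficient-free form of Theorem~\ref{main2} is the main result of \cite{GLW2}, and the proof there already works with $F$-polynomials. Thus the new cases are the closed surfaces.

From \cite{GLW2} we take the plan of computing in a triangulation adapted to a loop and then mutating. Our computation uses only full subquivers which come from unpunctured surfaces. To these we apply \cite{GLFS2} and the uniqueness theorem for potentials in \cite{GLFS1}.

For pairs of loops we need no description of homomorphisms. We approximate one loop by Dehn twists of an arc and use the subadditivity of the generic $E$-invariant. The approximation is due to Yurikusa \cite{Y}, who used it to study the density of $g$-vector cones.

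Notched arcs on once-punctured closed surfaces are handled with a covering, an idea used for theta functions by Mandel and Qin \cite{MQ} and by Chen, Mandel and Qin \cite{CMQ}. The latter article identifies bracelets with theta functions of a stability scattering diagram, which is closely related to the case $m=1$ of Proposition~\ref{notched}. Components for the once-punctured torus were studied by Ricke \cite{Ri}.

\subsection{Overall structure of the article}
Sections~\ref{s:comp} and \ref{s:lam} collect what we need on components and on laminations. Section~\ref{s:closed} treats potentials and projective modules for closed surfaces. The component of a single curve is determined in Section~\ref{s:curves}. The main theorems are proved in Section~\ref{s:proofs}, and Proposition~\ref{main5} is proved in Section~\ref{s:example}.

\section{Generically $\tau$-reduced components and mutations}\label{s:comp}

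\subsection{Decorated modules}
Let $Q$ be a $2$-acyclic quiver with vertices $1,\ldots,n$, and let $B=(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Let $W$ be a non-degenerate potential on $Q$ with finite-dimensional Jacobian algebra $A$. Paths are composed from left to right, and modules are finite-dimensional right modules. We write $S_i$, $P_i$, $I_i$ for the simple, projective and injective module at $i$, and $\be_i$ for the $i$th unit vector.

A \emph{decorated module} is a pair $\cM=(M,\bv)$ with $\bv\in\N^n$. Its $g$-vector has the entries
\[
g_i(\cM):=\dim\Ext^1_A(M,S_i)-\dim\Hom_A(M,S_i)+v_i .
\]
For a second decorated module $\cN$ with underlying module $N$ let
\begin{equation}\label{eq:E}
\begin{split}
E(\cM,\cN)&:=\dim\Hom_A(M,N)+\bg(\cM)\cdot\dimv N\\
&\phantom{:}=\dim\Hom_A(N,\tau M)+\bv\cdot\dimv N,
\end{split}
\end{equation}
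and let $\Es(\cM,\cN):=E(\cM,\cN)+E(\cN,\cM)$. With $\Gr^\be(M)$ the Grassmannian of factor modules of dimension vector $\be$, set
\[
F_\cM(y):=\sum_\be\chi(\Gr^\be(M))\,y^\be,\qquad
\CC(\cM):=x^{\bg(\cM)}F_\cM(\hat y),\qquad \hat y_j:=y_j\prod_i x_i^{b_{ij}} .
\]
These are the conventions of \cite{GLFS2}, and they are dual to those of \cite{DWZ2}.

Let $Z$ and $Z'$ be irreducible components of schemes of decorated modules. We write $\bg(Z)$, $F_Z$, $\CC(Z)$ for the generic values on $Z$, and $\Es(Z,Z')$ for the generic value on $Z\times Z'$. The codimension of the orbit of $\cM\in Z$ is at most $E(\cM,\cM)$. If equality holds generically, then $Z$ is \emph{generically $\tau$-reduced}. (Recent articles say \emph{$\tau$-regular}.)

For a map $f\colon P'\to P$ of projective modules let $\cM_f:=(\operatorname{Cok}(f),\bv)$, where $\bigoplus P_i^{v_i}$ is a maximal direct summand of $P'$ annihilated by $f$.

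\begin{Thm}\label{known1}
The following hold:
\begin{itemize}
\item[(i)] \textup{\cite[Theorem~1.2]{P}} The map $\bg\colon\dirr(A)\to\Z^n$ is bijective. We denote its inverse by $\bg\mapsto Z(\bg)$.
\item[(ii)] \textup{\cite{DF,P}} The number $E(\cM_f,\cM_{f'})$ is upper semicontinuous in $(f,f')$. For general $f\in\Hom_A(P',P)$, the decorated module $\cM_f$ is general in $Z([P']-[P])$.
\item[(iii)] \textup{\cite{CLFS,CBS}} For $Z_1,\ldots,Z_t\in\dirr(A)$, the closure of $Z_1\oplus\cdots\oplus Z_t$ lies in $\dirr(A)$ if and only if $\Es(Z_i,Z_j)=0$ for all $i\ne j$. Each element of $\dirr(A)$ has a unique decomposition of this form with indecomposable $Z_i$.
\end{itemize}
\end{Thm}

On such direct sums $\bg$ and $\Es$ are additive, and $\CC$ is multiplicative.

\begin{Lem}\label{subadd}
For $Z'\in\dirr(A)$ the function $\epsilon(\bg):=\Es(Z(\bg),Z')$ is subadditive on $\Z^n$. In particular, $\epsilon(\bg)-\epsilon(\bg')$ is bounded if $\bg-\bg'$ is bounded.
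\end{Lem}

\begin{proof}
Let $f_1$, $f_2$, $f'$ be general presentations for $\bg_1$, $\bg_2$, $\bg(Z')$. By Theorem~\ref{known1}(ii),
\[
\epsilon(\bg_1+\bg_2)\le\Es(\cM_{f_1\oplus f_2},\cM_{f'})=\epsilon(\bg_1)+\epsilon(\bg_2).
\]
It follows that $|\epsilon(\bg)-\epsilon(\bg')|\le\max\{\epsilon(\bg-\bg'),\epsilon(\bg'-\bg)\}$.
\end{proof}

\subsection{Mutations}
Fix a vertex $k$ and write $[b]_+:=\max\{b,0\}$. Define $\bg'$ and $y'$ by $g_k':=-g_k$, $y_k':=y_k^{-1}$ and, for $j\ne k$,
\begin{align}
g_j'&:=g_j+[b_{jk}]_+[g_k]_+-[-b_{jk}]_+[-g_k]_+,\label{eq:g}\\
y_j'&:=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}.\label{eq:y}
\end{align}
Let $F$ and $F'$ be polynomials with constant term $1$. We call $(\bg,F)$ and $(\bg',F')$ \emph{$k$-related} if
\begin{equation}\label{eq:F}
F'(y')=y_k^{\,c}\,(1+y_k)^{g_k}F(y)\qquad\text{for some }c\in\Z.
\end{equation}
Because of the condition on constant terms, each of two $k$-related pairs determines the other.

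The mutation $\mu_k(Q,W)$ is again non-degenerate, and its Jacobian algebra $A'$ is finite-dimensional \cite{DWZ1}.

\begin{Thm}\label{known2}
There is a bijection $\mu_k\colon\dirr(A)\to\dirr(A')$ such that the mutation of a general point of $Z$ is a general point of $\mu_k(Z)$. It preserves indecomposability and $\Es$. The pairs $(\bg(Z),F_Z)$ and $(\bg(\mu_kZ),F_{\mu_kZ})$ are $k$-related.
\end{Thm}

This is \cite[Proposition~2.8]{GLW1}, which builds on \cite{GLFS3,P}, together with \cite[Lemma~5.2]{DWZ2} for the $F$-polynomials.

\subsection{Restriction}\label{ss:res}
For a set $I$ of vertices let $A_I$ be the quotient of $A$ by the idempotents outside $I$. This is the Jacobian algebra of the restriction of $(Q,W)$ to $I$, and the restricted potential is non-degenerate \cite[Corollary~22]{LF1}.

The $A_I$-modules form a Serre subcategory of the $A$-modules. So for an $A_I$-module $M$ and $j\in I$, the number $g_j(M)$ is the same over $A$ and over $A_I$. By \eqref{eq:E}, the same holds for $E$. Hence a component of modules supported on $I$ is generically $\tau$-reduced over $A$ if and only if it is so over $A_I$. For $k\notin I$ we have $g_k(M)=\dim\Ext^1_A(M,S_k)$. This can be computed over $A_{I\cup\{k\}}$, and it vanishes if $k$ is not adjacent to $I$.

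\section{Laminations and bangle functions}\label{s:lam}

\subsection{Curves and triangulations}
We use tagged arcs, flips and the matrices $B_T$ as in \cite{FST}. The arrows of $Q_T$ run clockwise inside the triangles. A \emph{loop} is a simple closed curve in the interior of $\Sigma$ which avoids the punctures and does not bound a disc with at most one puncture. A loop $\gamma$ is compatible with a curve $\lambda$ if $\Int(\gamma,\lambda)=0$, where tags are ignored. Let $\bd_T(\gamma):=(\Int(\gamma,\tau))_{\tau\in T}$. If $\Sigma$ is closed and $\alpha$ is a plain arc, then $\alpha^*$ is the same arc notched at both ends.

An ideal triangulation is regarded as a tagged one in the usual way. Changing all tags at a puncture fixes the loops and commutes with all constructions below. By such changes every tagged triangulation becomes an ideal one.

Any two ideal triangulations are connected by flips through ideal triangulations. Any two tagged triangulations are connected by flips, unless $\Sigma$ is closed with one puncture \cite{FST}. In that case we always assume that $T$ is plain.

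\subsection{Shear coordinates}
Each curve $\lambda$ gives a laminate in the sense of \cite{FT}: the ends of a tagged arc are moved along the boundary or turned into spirals, as in \cite{Re,Y}. Let $\bs_T(\lambda)$ be the negative of its shear coordinate vector, and extend $\bs_T$ additively to laminations.

\begin{Thm}\label{known3}
The following hold:
\begin{itemize}
\item[(i)] The map $\bs_T\colon\Lam(\Sigma)\to\Z^n$ is bijective. Under a flip at $k$ it changes by \eqref{eq:g}.
\item[(ii)] For $\tau\in T$ we have $\bs_T(\tau)=\be_\tau$. If $\Sigma$ is closed and all arcs of $T$ are plain, then $\bs_T(\tau^*)=-\be_\tau$.
\item[(iii)] For a loop $\gamma$ we have $\bs_T(\gamma)=-\frac12B_T\,\bd_T(\gamma)$.
\item[(iv)] Let $D$ be the Dehn twist along a loop $\gamma$, let $\alpha$ be a tagged arc with $c:=\Int(\alpha,\gamma)$, and let $\delta$ be a loop. Then
\[
\bs_T(D^r\alpha)-rc\,\bs_T(\gamma)\qquad\text{and}\qquad \Int(D^r\alpha,\delta)-rc\Int(\gamma,\delta)
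\]
are bounded for $r\ge0$.
\end{itemize}
\end{Thm}

For (i) see \cite[Theorems~13.5 and 13.6]{FT} and \cite[Sections~4 and 5]{Re}. Parts (ii) and (iii) are read off from the quadrilaterals around the arcs of $T$. The first half of (iv) is proved in \cite[Section~2]{Y}. The second half is the standard estimate \cite[Proposition~3.4]{FM}, whose proof also applies when the twisted curve is an arc. It is trivial if $\gamma$ and $\delta$ are disjoint, and only this case is used outside Theorem~\ref{main1}(iii).

We define $Z_T(L):=Z(\bs_T(L))$. If $T'$ is the flip of $T$ at $k$ and $Q_{T'}$ carries the mutated potential, then Theorems~\ref{known2} and \ref{known3}(i) give
\begin{equation}\label{eq:flipZ}
\mu_k(Z_T(L))=Z_{T'}(L).
\end{equation}

\subsection{Bangle functions}\label{ss:bangle}
For a lamination $L=\sum m_\lambda\lambda$ one sets $X_L^T:=\prod(X_\lambda^T)^{m_\lambda}$. The factors are as follows.

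\emph{Tagged arcs.} If $\alpha$ belongs to a triangulation reachable from $T$ by flips, then $X_\alpha^T$ is its cluster variable with principal coefficients at $T$.

\emph{Loops.} Let $T$ be ideal, and let $\gamma$ be in minimal position. The \emph{band} of $\gamma$ is the quiver whose vertices are the crossing points of $\gamma$ with $T$. Consecutive crossings are joined by an arrow running clockwise in the triangle between them. Let $z_\tau:=y_\tau$, except that $z_r:=y_r/y_\ell$ if $r$ is the inner and $\ell$ the outer side of a self-folded triangle. A crossing with $\tau$ has weight $z_\tau$. Set
\[
F_\gamma^T:=\sum_J\prod_{j\in J}\operatorname{weight}(j),\qquad X_\gamma^T:=x^{\bs_T(\gamma)}F_\gamma^T(\hat y),
\]
where $J$ runs through the predecessor-closed sets of vertices of the band. This is the band graph expansion of \cite{MSW2}, compare \cite{MW} and \cite[Lemma~11.4]{GLFS2}. A passage through a self-folded triangle contributes $1$, $y_\ell$, $y_r$ or $y_ry_\ell$. So $F_\gamma^T$ is a polynomial with constant term $1$, and its largest monomial under divisibility is $y^{\bd_T(\gamma)}$.

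\emph{Notched arcs on a once-punctured closed surface.} These are not cluster variables, and we define their functions by a covering, compare \cite{MQ}. Fix a connected unramified double cover $\widetilde\Sigma\to\Sigma$. It has two punctures. Let $\widetilde T$ be the preimage of $T$, and let $\widetilde\alpha$ be a lift of $\alpha$. Then $X^T_{\alpha^*}$ is obtained from the cluster variable $X^{\widetilde T}_{\widetilde\alpha^*}$ by substituting $x_{\widetilde\tau}\mapsto x_\tau$ and $y_{\widetilde\tau}\mapsto y_\tau$. For $y=1$ this is the usual value $X^T_\alpha H^2$, where $H$ is the length of the horocycle at the puncture, see \cite{FT,MSW1}.

\begin{Lem}\label{fliploop}
Let $T$ and $T'$ be ideal triangulations related by the flip at $k$, and let $\gamma$ be a loop. Then $(\bs_T(\gamma),F_\gamma^T)$ and $(\bs_{T'}(\gamma),F_\gamma^{T'})$ are $k$-related.
\end{Lem}

\begin{proof}
Write $\bd:=\bd_T(\gamma)$ and $\bd':=\bd_{T'}(\gamma)$, and give the $y_\tau$ positive real values. The polynomial $F_\gamma^T$ is the trace of a product along $\gamma$, with a factor $\operatorname{diag}(1,z_\tau)$ for each crossing and a factor
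$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for each arrow of the band. Divided by $y^{\bd/2}$, this product is the holonomy of $\gamma$ in the hyperbolic structure with exponential shear parameters $z_\tau$, see \cite[Section~12]{FG}. For a fixed structure, the parameters $y_\tau$ change under a flip by \eqref{eq:y}. (For self-folded triangles see \cite[Section~9]{AB}.) Therefore
\[
y^{-\bd/2}F_\gamma^T(y)=(y')^{-\bd'/2}F_\gamma^{T'}(y').
\]
Now $d_j'=d_j$ for $j\ne k$, and $-\frac12\sum_jb_{kj}d_j$ is the $k$th entry $s_k$ of $\bs_T(\gamma)$. Thus $(y')^{\bd'/2}y^{-\bd/2}$ equals $(1+y_k)^{s_k}$ times a power of $y_k$. The exponent of $y_k$ is an integer, since both $F$-polynomials are rational functions of $y$.
\end{proof}

For surfaces with boundary, a proof using band graphs is the Combinatorial Key Lemma of \cite{GLW2}.

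\section{Jacobian algebras of closed surfaces}\label{s:closed}

In this section $\Sigma$ is closed, and $T$ is an ideal triangulation in which all punctures have the same valency $N\ge6$. This holds for once-punctured closed surfaces, where $N=2n$, and for their double covers.

The arrows of $Q_T$ are the corners of the triangles, and each vertex has two incoming and two outgoing arrows. For an arrow $a$ let $\bar a$ be the other arrow with the same source. Let $\phi(a)$ be the next arrow in the triangle of $a$, and let $\psi(a):=\overline{\phi(a)}$ be the next arrow around the puncture. Each path of length two is a \emph{$\phi$-turn} $a\phi(a)$ or a \emph{$\psi$-turn} $a\psi(a)$. Set
\[
p(a,\ell):=a\,\psi(a)\cdots\psi^{\ell-1}(a).
\]
Let $W_T^\triangle$ be the sum of the $3$-cycles of the triangles, and let $C_u$ be the cycle of length $N$ around a puncture $u$. For $h\in t\,\C[[t]]$ define
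\[
W_{T,h}:=W_T^\triangle+\sum_uh(C_u).
\]
Labardini-Fragoso's potential is $W_{T,t}$, up to the choice of non-zero scalars. It is non-degenerate in positive genus \cite{LF2}.

\subsection{Potentials for one puncture}
The next two lemmas are essentially known, see \cite[Section~9]{L2} and \cite[Sections~2 and 3]{GLM}. We include the short proofs.

\begin{Lem}\label{flippot}
Let $\Sigma$ have one puncture, and let $T'$ be the flip of $T$ at $k$. Then $\mu_k(Q_T,W_{T,h})$ is right equivalent to $(Q_{T'},W_{T',h})$. In particular, $W_{T,h}$ is non-degenerate.
\end{Lem}

\begin{proof}
Let $a_1b_1c_1$ and $a_2b_2c_2$ be the triangles at $k$, with $a_i$ ending in $k$. The cycle $C$ around the puncture contains each of $a_1b_2$, $a_2b_1$, $c_1$, $c_2$ once. The premutation of $W_{T,h}$ is
\[
\sum_{i=1}^2[a_ib_i](c_i+b_i^*a_i^*)+W_{T'}^\triangle+h([C]).
\]
Substitute $c_i\mapsto c_i-b_i^*a_i^*$. Replacing both $c_i$ in $[C]$ by $-b_i^*a_i^*$ gives the cycle around the puncture for $T'$, with sign $+1$. So up to cyclic equivalence we get $\sum_i([a_ib_i]+w_i)c_i+W_{T',h}$, where the $w_i$ are combinations of paths of length at least two which avoid both arrows $[a_jb_j]$. The substitution $[a_ib_i]\mapsto[a_ib_i]-w_i$ splits off the trivial part.
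\end{proof}

Suitability is now seen to be preserved under flips, for all surfaces. For the once-punctured torus this is Lemma~\ref{flippot}, and for the torus with one boundary marked point it is \cite[Theorem~30]{LF1}.

\begin{Lem}\label{normal}
Let $\Sigma$ have one puncture and genus $g\ge2$. Then every non-degenerate potential $W$ on $Q_T$ is right equivalent to some $W_{T,h}$.
\end{Lem}

\begin{proof}
By Lemma~\ref{flippot} it is enough to treat one triangulation. Realize $\Sigma$ as a $4g$-gon with opposite sides identified, and draw all diagonals from one corner. This gives a row of $4g-2$ triangles. The side identifications join $2g$ different pairs of triangles, each pair at distance at least $2g-1$ in the row. So no two triangles share two sides, and $Q_T$ has no double arrows.

It follows that the only $3$-cycles are those of the triangles. All of them occur in $W$ by \cite[Corollary~2.5]{GLFS1}. After rescaling arrows, the cubic part of $W$ is $W_T^\triangle$.

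A cycle without $\phi$-turns is a power of $C$, up to rotation. Let $\ell\ge4$ be the least length of a cycle in $W-W_T^\triangle$ which is not such a power. Up to cyclic equivalence, the terms of this kind of length $\ell$ add up to $\sum_aw_a\,\phi(a)\phi^2(a)$, with $w_a$ parallel to $a$ and homogeneous of length $\ell-2$. The substitution $a\mapsto a-w_a$ removes them, and it changes $W$ otherwise only in lengths greater than $\ell$. The successive substitutions converge to the required right equivalence.
\end{proof}

The Jacobian algebra of $W_{T,0}$ is infinite-dimensional, since all paths $p(a,\ell)$ survive. Thus every suitable potential for a once-punctured closed surface is right equivalent to some $W_{T,h}$ with $h\ne0$.

\subsection{Projective modules}
Let $y(a,\ell)$ be the product of the $y_j$ over the terminal vertices $j$ of the $\ell$ arrows of $p(a,\ell)$. Set
\[
q_a:=y(a,N),\qquad U_a:=\sum_{\ell=0}^{N-1}y(a,\ell),\qquad [m]_q:=1+q+\cdots+q^{m-1}.
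\]

\begin{Prop}\label{proj}
Let $h=\sum_{j\ge m}h_jt^j$ with $h_m\ne0$, and let $A$ be the Jacobian algebra of $W_{T,h}$. For a vertex $i$ with outgoing arrows $a$ and $\bar a$ the following hold:
\begin{itemize}
\item[(i)] $\dim(P_i)=2mN$ and $P_i\cong I_i$.
\item[(ii)] $F_{P_i}=[m]_{q_a}[m]_{q_{\bar a}}\bigl((1-q_a)(1-q_{\bar a})+y_iU_aU_{\bar a}\bigr)$.
\end{itemize}
\end{Prop}

Part (i) goes back to Ladkani \cite{L1,L2}, see also \cite{ES}. For $m=1$, part (ii) agrees with the formula for doubly notched arcs in \cite{MSW1}, and related poset formulas are in \cite{We}.

\begin{proof}
Put $R:=mN$ and $\kappa:=-mh_m$. The Jacobian relations are
\begin{equation}\label{eq:rel}
b\,\phi(b)=-\sum_{j\ge m}jh_j\,p(\bar b,jN-1)
\end{equation}
for all arrows $b$. Each path on the right ends with $\psi^{-1}(\phi^2(b))$.

Call a path \emph{mixed} if it has turns of both kinds. Such a path has a $\phi$-turn next to a $\psi$-turn. Applying \eqref{eq:rel} to this $\phi$-turn gives a combination of longer mixed paths. Since the Jacobian ideal is closed, all mixed paths vanish in $A$.

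Applying \eqref{eq:rel} to $b\phi(b)\phi^2(b)$ in its two possible places gives
\[
\sum_jjh_j\,p(b,jN)=\sum_jjh_j\,p(\bar b,jN).
\]
Multiply on the right by $b$. The right hand side becomes a sum of mixed paths, and the left hand side becomes a unit times $p(b,R+1)$. Hence $p(b,R+1)=0$, and
\[
b\phi(b)=\kappa\,p(\bar b,R-1),\qquad b\phi(b)\phi^2(b)=\kappa\,p(b,R)=\kappa\,p(\bar b,R).
\]
So $P_i$ is spanned by $u_\ell:=p(a,\ell)$ and $v_\ell:=p(\bar a,\ell)$ for $0\le\ell\le R$, where $u_0=v_0$ and $u_R=v_R$. For $0\le \ell<R$ the arrows act by
\begin{equation}\label{eq:act}
\begin{aligned}
u_\ell\,\psi^\ell(a)&=u_{\ell+1},&\qquad u_1\,\phi(a)&=\kappa\,v_{R-1},\\
v_\ell\,\psi^\ell(\bar a)&=v_{\ell+1},& v_1\,\phi(\bar a)&=\kappa\,u_{R-1},
\end{aligned}
\end{equation}
and all other products are zero.

Conversely, let \eqref{eq:act} define a representation with these $2R$ vectors as a basis. The paths $p(b,R+1)$ act as zero on it. For a basis vector $w$, both $w\,b\phi(b)$ and $\kappa\,w\,p(\bar b,R-1)$ vanish unless $(w,b)$ is $(u_0,a)$, $(u_1,\phi(a))$ or one of the two symmetric pairs. In the first case both equal $\kappa v_{R-1}$, and in the second both equal $\kappa u_R$. Thus \eqref{eq:rel} holds, and $\dim(P_i)=2R$.

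We have $\psi^{R-1}(a)=\phi^2(\bar a)$. This implies $\psi^{R-2}(a)\ne\phi(\bar a)$ and $\psi^{R-1}(a)\ne\psi^{R-1}(\bar a)$. So for $\ell<R$, the only basis vector whose product with $\psi^\ell(a)$ involves $u_{\ell+1}$ is $u_\ell$. The same holds for the $v_\ell$. Hence the socle of $P_i$ is $\C u_R\cong S_i$, and $P_i$ embeds into $I_i$. As $\sum_i\dim(P_i)=\sum_i\dim(I_i)$, this proves (i).

Every submodule of $P_i$ other than $0$ and $P_i$ lies between the socle and the radical. With $M:=\operatorname{rad}(P_i)/\operatorname{soc}(P_i)$ we get
\[
F_{P_i}=1+y_iF_M+q_a^mq_{\bar a}^m .
\]
The coefficient quiver of $M$ consists of the paths $u_1\to\cdots\to u_{R-1}$ and $v_1\to\cdots\to v_{R-1}$ and the arrows $u_1\to v_{R-1}$ and $v_1\to u_{R-1}$. The two arrows at each source or sink have different labels. The resulting band is primitive because $\phi(a)\ne\phi(\bar a)$. So $M$ is a band module of quasi-length $1$.

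By \cite[Theorem~1.2]{H}, the polynomial $F_M$ counts the predecessor-closed subsets of this quiver. These are the sets $\{u_1,\ldots,u_r,v_1,\ldots,v_s\}$ with $0\le r,s\le R-1$ and $(r,s)\ne(R-1,0),(0,R-1)$. Therefore
\[
y_iF_M=y_i\,[m]_{q_a}U_a\,[m]_{q_{\bar a}}U_{\bar a}-q_a^m-q_{\bar a}^m .
\]
Now (ii) follows from $1-q^m=[m]_q(1-q)$.
\end{proof}

\section{The component of a curve}\label{s:curves}

From now on $\Sigma$ is arbitrary and $W$ is suitable.

\subsection{Tagged arcs}

\begin{Prop}\label{arcs}
Let $\alpha$ belong to a tagged triangulation $T'$ which is reachable from $T$ by flips. Then $Z_T(\alpha)$ is indecomposable, and $\CC(Z_T(\alpha))=X_\alpha^T$.
\end{Prop}

\begin{proof}
The component $Z_{T'}(\alpha)$ consists of the negative simple $(0,\be_\alpha)$. By \eqref{eq:flipZ} and Theorem~\ref{known2}, a general point of $Z_T(\alpha)$ is an iterated mutation of it. By \cite[Theorem~5.1]{DWZ2}, this mutation has the $g$-vector and the $F$-polynomial of the cluster variable $X_\alpha^T$.
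\end{proof}

\subsection{Loops}
We use two results on an unpunctured surface with a triangulation $T'$ and gentle Jacobian algebra $A_{T'}$.
\begin{itemize}
\item[(U1)] Unless the surface is a torus with one marked point, every non-degenerate potential on $Q_{T'}$ is right equivalent to the one defining $A_{T'}$ \cite[Theorem~1.4(i)]{GLFS1}.
\item[(U2)] For a loop $\gamma$, the component $Z\in\dirr(A_{T'})$ with $g$-vector $\bs_{T'}(\gamma)$ is the closure of the family of band modules of $\gamma$. It is indecomposable with dimension vector $\bd_{T'}(\gamma)$, and we have $\Es(Z,Z)=0$ and $F_Z=F_\gamma^{T'}$ \cite[Theorems~10.13 and 11.9, Proposition~10.14]{GLFS2}.
\end{itemize}

\begin{Prop}\label{loops}
Let $\gamma$ be a loop and $Z:=Z_T(\gamma)$. Then the following hold:
\begin{itemize}
\item[(i)] $Z$ is indecomposable, and $\Es(Z,Z)=0$.
\item[(ii)] $F_Z=F_\gamma^T$, and thus $\CC(Z)=X_\gamma^T$.
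\item[(iii)] $Z$ consists of undecorated modules of dimension vector $\bd_T(\gamma)$.
\end{itemize}
\end{Prop}

\begin{proof}
The largest monomial of $F_M$ is $y^{\dimv M}$, so (iii) follows from (i) and (ii). After changing tags, $T$ is ideal. By Theorem~\ref{known2}, \eqref{eq:flipZ} and Lemma~\ref{fliploop}, statements (i) and (ii) are invariant under flips of ideal triangulations. It therefore suffices to prove them for one ideal triangulation and all suitable potentials.

\emph{Step 1: The triangulation.}
Cut $\Sigma$ along $\gamma$. Call a side of $\gamma$ \emph{marked} if it lies in a connected component containing a marked point. At least one side is marked. Join each marked side to a marked point by a simple path in the cut surface, such that the paths meet at most in their endpoints.

For each path consider the curve which starts at the marked point, follows the path, runs once around $\gamma$, and returns. Since $\gamma$ does not bound a disc with at most one puncture, this curve is an ordinary arc or is isotopic to a boundary segment. In the second case we replace it by that segment. These one or two curves cut out an unpunctured marked surface $\Sigma'$ containing $\gamma$. There are two possibilities:
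\begin{itemize}
\item[(a)] $\Sigma'$ is an annulus with one marked point on each boundary component.
\item[(b)] $\Sigma'$ has positive genus, one boundary component and one marked point, and $\gamma$ is parallel to its boundary.
\end{itemize}
If the two curves in (a) are isotopic, then $\Sigma$ arises by gluing the boundary components of $\Sigma'$, so it is the once-punctured torus.

Let $T$ be an ideal triangulation containing those of our curves which are arcs. Let $I$ be the set of arcs of $T$ inside $\Sigma'$. They form a triangulation $T'$ of $\Sigma'$, and $Q_{T'}$ is the full subquiver of $Q_T$ on $I$. The loop $\gamma$ crosses each arc of $I$ once in case (a) and twice in case (b), and it crosses no other arc.

Every boundary segment of $\Sigma'$ lies in a triangle of $T'$ whose other two sides are in $I$. So each vertex outside $I$ has as many arrows to $I$ as from $I$. By Theorem~\ref{known3}(iii),
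\begin{equation}\label{eq:restr}
\bs_T(\gamma)=(\bs_{T'}(\gamma),0),\qquad F_\gamma^T=F_\gamma^{T'} .
\end{equation}
If $\Sigma=\Sigma'$, then $A\cong A_{T'}$ by (U1) or by suitability, and (U2) finishes the proof. So assume $\Sigma\ne\Sigma'$.

Let $Z'\in\dirr(A_I)$ be the component with $g$-vector $\bs_{T'}(\gamma)$. We claim that $A_I\cong A_{T'}$, and that $g_k(Z')=0$ over $A$ for each $k\notin I$ adjacent to $I$. Granting this, Section~\ref{ss:res} and \eqref{eq:restr} show that $Z'=Z_T(\gamma)$, and (i) and (ii) follow from (U2).

\emph{Step 2: The claim, if $\Sigma$ is not the once-punctured torus.}
A vertex $k\notin I$ adjacent to $I$ is one of our curves, or the inner side of a self-folded triangle enclosed by one of them. It is joined to $I$ by exactly two arrows, which form a $3$-cycle with the arrow in the adjacent triangle of $T'$.

Let $\Sigma''$ be obtained by gluing a new triangle to the corresponding boundary segment of $\Sigma'$. Then the full subquiver of $Q_T$ on $I\cup\{k\}$ is the quiver of the triangulation $T'':=T'\cup\{k\}$ of $\Sigma''$. The surface $\Sigma''$ is unpunctured and has at least two marked points. By Section~\ref{ss:res} and (U1), there is an isomorphism $A_{I\cup\{k\}}\cong A_{T''}$ fixing the vertices. It induces $A_I\cong A_{T'}$.

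Let $Z''\in\dirr(A_{I\cup\{k\}})$ be the component with $g$-vector $\bs_{T''}(\gamma)=(\bs_{T'}(\gamma),0)$. By (U2) it is supported on $I$. It is therefore a generically $\tau$-reduced component for $A_I$ with $g$-vector $\bs_{T'}(\gamma)$. Theorem~\ref{known1}(i) gives $Z''=Z'$, and hence $g_k(Z')=0$.

\emph{Step 3: The claim for the once-punctured torus.}
Here $A_I$ is the Kronecker algebra with arrows $a_1,a_2$, and there is one further vertex $k$. We can assume $W=W_{T,h}$, with triangles $a_ib_ic_i$ and $b_i$ ending in $k$. A general $M\in Z'$ has dimension vector $(1,1)$, and both $a_i$ act invertibly on it.

In an extension $0\to S_k\to X\to M\to0$ the arrows $c_1,c_2$ act as zero. The relation $\partial_{c_i}W$ is $a_ib_i$ plus paths containing $c_{3-i}$. So both $b_i$ act as zero on $X$, and the extension splits. Thus $g_k(M)=0$.
\end{proof}

\subsection{Notched arcs on once-punctured closed surfaces}

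\begin{Prop}\label{notched}
Let $\Sigma$ be closed with one puncture, and let $W=W_{T,h}$ with $h$ of order $m$. For each plain arc $\alpha$ the component $Z_T(\alpha^*)$ is indecomposable, and
\[
\CC(Z_T(\alpha^*))=[m]_q^2\,X_{\alpha^*}^T .
\]
\end{Prop}

\begin{proof}
On the double cover $\widetilde\Sigma$ we use the suitable potential $W_{\widetilde T,t}$. By Proposition~\ref{arcs}, the cluster variable of $\widetilde\alpha^*$ is $\CC(Z_{\widetilde T}(\widetilde\alpha^*))$. Let $\widetilde F^T$ be its $F$-polynomial, and let $F^T$ be the image of $\widetilde F^T$ under $y_{\widetilde\tau}\mapsto y_\tau$.

Shear coordinates are sums of local contributions. So the entry of $\bs_T(\alpha^*)$ at $\tau$ is the sum of the entries of $\bs_{\widetilde T}(\widetilde\alpha^*)$ at the two lifts of $\tau$. Since $Q_{\widetilde T}\to Q_T$ is a covering of quivers, $\hat y_{\widetilde\tau}$ specializes to $\hat y_\tau$. It follows that
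\[
X^T_{\alpha^*}=x^{\bs_T(\alpha^*)}F^T(\hat y).
\]
The rows of $B_T$ sum to zero, so $q$ is unchanged by $y\mapsto\hat y$. Hence we must show that
\begin{equation}\label{eq:goal}
F_{Z_T(\alpha^*)}=[m]_q^2\,F^T .
\end{equation}

Let $T'$ be the flip of $T$ at $k$. Then $\widetilde{T'}$ arises from $\widetilde T$ by flipping the two lifts $k_1,k_2$, which are not adjacent in $Q_{\widetilde T}$. For a lift $\widetilde j$ of $j$, the numbers $b_{k_1\widetilde j}$ and $b_{k_2\widetilde j}$ add up to $b_{kj}$. They do not have opposite signs, because $Q_T$ is $2$-acyclic. So the composite of the substitutions \eqref{eq:y} at $k_1$ and $k_2$ specializes to the substitution at $k$. Applying Theorem~\ref{known2} twice on $\widetilde\Sigma$ and specializing \eqref{eq:F}, we see that $(\bs_T(\alpha^*),F^T)$ and $(\bs_{T'}(\alpha^*),F^{T'})$ are $k$-related.

The vertex $k$ has two incoming and two outgoing arrows, so \eqref{eq:y} gives $\prod y_j'=\prod y_j$. The two pairs therefore remain $k$-related after multiplying both polynomials by $[m]_q^2$. By Lemma~\ref{flippot} and Theorem~\ref{known2}, both \eqref{eq:goal} and indecomposability are invariant under flips. We may thus assume $\alpha\in T$.

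Now $\bs_T(\alpha^*)=-\be_\alpha$, so $Z_T(\alpha^*)$ is the orbit closure of $P_\alpha$. In the same way $\widetilde F^T=F_{P_{\widetilde\alpha}}$. The cycles around the two punctures of $\widetilde\Sigma$ map isomorphically to the cycle around the puncture of $\Sigma$, and $q_a=q$ for each arrow $a$ of $Q_T$. With $a,\bar a$ the arrows starting in $\alpha$, Proposition~\ref{proj}(ii) gives
\[
F^T=(1-q)^2+y_\alpha U_aU_{\bar a},\qquad F_{P_\alpha}=[m]_q^2\bigl((1-q)^2+y_\alpha U_aU_{\bar a}\bigr).\qedhere
\]
\end{proof}

\section{Intersection numbers and proofs of the main results}\label{s:proofs}

\subsection{The $E$-invariant of two curves}
Write $\epsilon(\lambda,\mu):=\Es(Z_T(\lambda),Z_T(\mu))$. By Theorem~\ref{known2} and \eqref{eq:flipZ}, this number is unchanged when $T$ is flipped and $W$ is mutated.

\begin{Lem}\label{arcarc}
If $\alpha$ and $\beta$ are compatible tagged arcs, possibly equal, then $\epsilon(\alpha,\beta)=0$.
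\end{Lem}

\begin{proof}
The two arcs lie in a common tagged triangulation. If it is reachable from $T$, we can assume that it equals $T$. Then both components consist of negative simples. Otherwise $\Sigma$ is closed with one puncture and both arcs are notched. We can then assume that their plain versions lie in $T$, so both components are orbit closures of projective modules. In either case \eqref{eq:E} gives $0$.
\end{proof}

\begin{Lem}\label{arcloop}
For a tagged arc $\alpha$ and a loop $\gamma$ we have $\epsilon(\alpha,\gamma)=\Int(\alpha,\gamma)$.
\end{Lem}

\begin{proof}
If $\alpha$ is reachable, assume $\alpha\in T$. For $M\in Z_T(\gamma)$, formula \eqref{eq:E} gives $\Es((0,\be_\alpha),M)=\dim(M_\alpha)$. This equals $\Int(\alpha,\gamma)$ by Proposition~\ref{loops}(iii).

Otherwise $\Sigma$ is closed with one puncture, and we can assume $\alpha=\tau^*$ with $\tau\in T$. Then $Z_T(\alpha)$ is the orbit closure of $P_\tau$, and $E(P_\tau,M)=0$. By Proposition~\ref{proj} we have $P_\tau\cong I_\tau$ and $\dimv P_\tau=4m(1,\ldots,1)$. The entries of $\bs_T(\gamma)=-\frac12B_T\bd_T(\gamma)$ sum to zero, since the columns of $B_T$ do. For general $M\in Z_T(\gamma)$ we obtain
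\[
E(M,P_\tau)=\dim\Hom_A(M,I_\tau)+\bs_T(\gamma)\cdot\dimv P_\tau=\dim(M_\tau)=\Int(\alpha,\gamma).\qedhere
\]
\end{proof}

\begin{Lem}\label{looploop}
For loops $\gamma$ and $\delta$ we have $\epsilon(\gamma,\delta)=\Int(\gamma,\delta)$.
\end{Lem}

\begin{proof}
Choose $\alpha\in T$ with $c:=\Int(\alpha,\gamma)>0$, and let $D$ be the Dehn twist along $\gamma$. By Proposition~\ref{loops}(i) and Theorem~\ref{known1}(iii), the component $Z(rc\,\bs_T(\gamma))$ is the closure of $Z_T(\gamma)^{rc}$. For $r\to\infty$ we get
\begin{align*}
rc\,\epsilon(\gamma,\delta)&=\Es\bigl(Z(rc\,\bs_T(\gamma)),Z_T(\delta)\bigr)\\
&=\epsilon(D^r\alpha,\delta)+O(1)&&\text{by Lemma~\ref{subadd} and Theorem~\ref{known3}(iv)}\\
&=\Int(D^r\alpha,\delta)+O(1)&&\text{by Lemma~\ref{arcloop}}\\
&=rc\Int(\gamma,\delta)+O(1)&&\text{by Theorem~\ref{known3}(iv)}.
\end{align*}
Divide by $rc$ and pass to the limit.
\end{proof}

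\subsection{Proof of Theorem~\ref{main1}}
Part (iii) consists of Lemmas~\ref{arcloop} and \ref{looploop}. Together with Lemma~\ref{arcarc}, they show that $\epsilon(\lambda,\mu)=0$ for all compatible curves.

Let $L=\sum m_\lambda\lambda$ be a lamination. By Theorem~\ref{known1}(iii), the closure of $\bigoplus Z_T(\lambda)^{m_\lambda}$ lies in $\dirr(A)$. Its $g$-vector is $\sum m_\lambda\bs_T(\lambda)=\bs_T(L)$, so it equals $Z_T(L)$. The summands are indecomposable by Propositions~\ref{arcs}, \ref{loops} and \ref{notched}. This proves (i).

Finally, suppose $\epsilon(\lambda,\mu)=0$. Then the closure of $Z_T(\lambda)\oplus Z_T(\mu)$ equals $Z_T(L)$ for some lamination $L$. By (i), the uniqueness in Theorem~\ref{known1}(iii) and the injectivity of $Z_T$, we get $L=\lambda+\mu$. So $\lambda$ and $\mu$ are compatible, which completes (ii).\qed

\subsection{Proof of Theorems~\ref{main2} and \ref{main3}}
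Theorem~\ref{main1}(i) gives
\[
\CC(Z_T(L))=\prod_\lambda\CC(Z_T(\lambda))^{m_\lambda}.
\]
If $\Sigma$ is not closed with one puncture, then all tagged arcs are reachable, and Theorem~\ref{main2} follows from Propositions~\ref{arcs} and \ref{loops}.

Let $\Sigma$ be closed with one puncture. By Lemma~\ref{normal} or by suitability, we can assume $W=W_{T,h}$ with $h$ of finite order $m$. Proposition~\ref{proj}(i) gives $\dim(A)=2mNn=4mn^2$. The formula in Theorem~\ref{main3} follows from Propositions~\ref{arcs}, \ref{loops} and \ref{notched}. The potentials $W_{T,t^m}$ are suitable by Lemma~\ref{flippot} and Proposition~\ref{proj}, so every $m$ occurs.

For Corollary~\ref{main4}, note that $\CC(Z_T(L))$ and $X_L^T$ both specialize to $x^{\bs_T(L)}$ at $y=0$. Hence $\cB_T=\cG_T$ if and only if they agree for every $L$.\qed

\section{An example}\label{s:example}

We prove Proposition~\ref{main5}. For the torus with one boundary marked point, $Q_T$ has the arrows
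\begin{gather*}
a_1,a_2\colon1\to2,\qquad b_1\colon2\to3,\qquad b_2\colon2\to4,\\
c_1\colon3\to1,\qquad c_2\colon4\to1,\qquad d\colon3\to4 .
\end{gather*}
The standard potential is $a_1b_1c_1+a_2b_2c_2$. The band of the boundary loop $\gamma$ is a path whose vertices have the labels $3,1,2,3,4,1,2,4$, together with an arrow from its first to its last vertex. So $\bs_T(\gamma)=\be_4-\be_3$, and $F_\gamma^T$ is the sum over the nine initial segments of this path.

Consider instead the potential
\[
W:=a_1(b_1c_1+b_2c_2)+a_2b_1dc_2,
\]
compare the wild potential for this quiver in \cite{GLFS1}. Mutation at $1$ and at $3$ gives
\[
a_2^*(c_1^*[c_1a_2]+c_2^*[c_2a_2])-a_1^*c_1^*d\,[c_2a_2]
\qquad\text{and}\qquad
[b_1d](c_2a_2+d^*b_1^*)-b_2c_2c_1^*b_1^* ,
\]
respectively. Both are again $W$, up to relabelling and the sign of one arrow. The vertices $2$ and $4$ are covered by the symmetry which reverses all arrows and swaps $1\leftrightarrow2$ and $3\leftrightarrow4$. Thus $W$ is non-degenerate.

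The Jacobian relations are
\[
b_1c_1+b_2c_2,\quad a_1b_2+a_2b_1d,\quad c_1a_1+dc_2a_2,\quad a_1b_1,\quad c_2a_1,\quad c_2a_2b_1,\quad b_1dc_2 .
\]
They imply that the paths of length $4$ starting in $4$ vanish. A path of length $4$ avoiding the vertex $4$ contains $b_1c_1=-b_2c_2$. Hence all paths of length $8$ vanish, and $A$ is finite-dimensional.

For $t\in\C^*$ define $M_t$ with basis $n_0,\ldots,n_7$, placed at the vertices $3,1,2,3,4,1,2,4$, by
\begin{gather*}
n_0c_1=n_1,\quad n_1a_2=n_2,\quad n_2b_1=n_3,\quad n_2b_2=n_4,\\
n_4c_2=n_5,\quad n_5a_2=n_6,\quad n_6b_2=n_7,\\
n_3c_1=-n_5,\quad n_0d=t\,n_4,\quad n_1a_1=-t\,n_6,\quad n_3d=t\,n_7 .
\end{gather*}
All other products are zero. The seven relations hold on $M_t$.

Let $f_t:=d-t\,c_1a_2b_2$, viewed as a map $P_4\to P_3$. In its cokernel let $n_0$ be the generator, and define $n_1,\ldots,n_7$ by the first two rows. The third row and the vanishing of the other products then follow from $n_0f_t=0$ and the relations. Hence $M_t\cong\operatorname{Cok}(f_t)$, and $\bg(M_t)=\be_4-\be_3$.

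The space $\Hom_A(M_t,M_s)$ is the kernel of $f_t$ acting on $M_s$, where
\[
n_0f_t=(s-t)\,n_4,\qquad n_3f_t=(s+t)\,n_7 .
\]
So the $M_t$ are pairwise non-isomorphic bricks, and $E(M_t,M_t)=1$ by \eqref{eq:E}. The closure of the union of their orbits is therefore a generically $\tau$-reduced component. Its $g$-vector shows that it is $Z_T(\gamma)$.

Each vertex carries two basis vectors $n_i,n_j$ with $i<j$, and the submodule generated by any $n_i+\xi n_j$ with $\xi\in\C$ contains $n_j$. Thus every submodule of $M_t$ is spanned by basis vectors. The factor modules correspond to the nine initial segments of $(n_0,\ldots,n_7)$ and to the additional set $\{n_0,n_1,n_2,n_4\}$. Consequently
\[
F_{M_t}=F_\gamma^T+y_1y_2y_3y_4 .
\]
Since $\bs_T(\gamma)=-B_T(1,1,1,1)^{\mathsf T}$, we have $x^{\bs_T(\gamma)}\hat y_1\hat y_2\hat y_3\hat y_4=y_1y_2y_3y_4$. This gives $\CC(Z_T(\gamma))=X_\gamma^T+y_1y_2y_3y_4$.\qed

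\begin{thebibliography}{GLFS3}

\bibitem[AB]{AB} D. Allegretti, T. Bridgeland, \emph{The monodromy of meromorphic projective structures}. Trans. Amer. Math. Soc. 373 (2020).

\bibitem[CLFS]{CLFS} G. Cerulli Irelli, D. Labardini-Fragoso, J. Schr\"oer, \emph{Caldero-Chapoton algebras}. Trans. Amer. Math. Soc. 367 (2015), 2787--2822.

\bibitem[CMQ]{CMQ} Q. Chen, T. Mandel, F. Qin, \emph{Stability scattering diagrams and quiver coverings}. arXiv:2306.04104.

\bibitem[CBS]{CBS} W. Crawley-Boevey, J. Schr\"oer, \emph{Irreducible components of varieties of modules}. J. Reine Angew. Math. 553 (2002), 201--220.

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}. Adv. Math. 278 (2015), 210--237.

\bibitem[DWZ1]{DWZ1} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}. Selecta Math. 14 (2008), 59--119.

\bibitem[DWZ2]{DWZ2} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}. J. Amer. Math. Soc. 23 (2010), 749--790.

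\bibitem[ES]{ES} K. Erdmann, A. Skowro\'nski, \emph{Weighted surface algebras}. J. Algebra 505 (2018), 490--558.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}. Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.

\bibitem[FST]{FST} S. Fomin, M. Shapiro, D. Thurston, \emph{Cluster algebras and triangulated surfaces I: Cluster complexes}. Acta Math. 201 (2008), 83--146.

\bibitem[FT]{FT} S. Fomin, D. Thurston, \emph{Cluster algebras and triangulated surfaces II: Lambda lengths}. Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[GLFS1]{GLFS1} C. Gei{\ss}, D. Labardini-Fragoso, J. Schr\"oer, \emph{The representation type of Jacobian algebras}. Adv. Math. 290 (2016), 364--452.

\bibitem[GLFS2]{GLFS2} C. Gei{\ss}, D. Labardini-Fragoso, J. Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}. arXiv:2005.01073.

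\bibitem[GLFS3]{GLFS3} C. Gei{\ss}, D. Labardini-Fragoso, J. Schr\"oer, \emph{Generic Caldero-Chapoton functions with coefficients and applications to surface cluster algebras}. arXiv:2007.05483.

\bibitem[GLW1]{GLW1} C. Gei{\ss}, D. Labardini-Fragoso, J. Wilson, \emph{Laminations of punctured surfaces as $\tau$-regular irreducible components}. arXiv:2308.00792.

\bibitem[GLW2]{GLW2} C. Gei{\ss}, D. Labardini-Fragoso, J. Wilson, \emph{Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary}. arXiv:2310.03306.

\bibitem[GLS]{GLS} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}. J. Amer. Math. Soc. 25 (2012), 21--76.

\bibitem[GLM]{GLM} J. Geuenich, D. Labardini-Fragoso, J. L. Miranda-Olvera, \emph{Quivers with potentials associated to triangulations of closed surfaces with at most two punctures}. arXiv:2008.10168.

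\bibitem[H]{H} N. Haupt, \emph{Euler characteristics of quiver Grassmannians and Ringel-Hall algebras of string algebras}. Algebr. Represent. Theory 15 (2012), 755--793.

\bibitem[LF1]{LF1} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}. Proc. London Math. Soc. 98 (2009), 797--839.

\bibitem[LF2]{LF2} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part IV: Removing boundary assumptions}. Selecta Math. 22 (2016), 145--189.

\bibitem[L1]{L1} S. Ladkani, \emph{On Jacobian algebras from closed surfaces}. arXiv:1207.3778.

\bibitem[L2]{L2} S. Ladkani, \emph{From groups to clusters}. arXiv:1608.00321.

\bibitem[MQ]{MQ} T. Mandel, F. Qin, \emph{Bracelets bases are theta bases}. arXiv:2301.11101.

\bibitem[MSW1]{MSW1} G. Musiker, R. Schiffler, L. Williams, \emph{Positivity for cluster algebras from surfaces}. Adv. Math. 227 (2011), 2241--2308.

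\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler, L. Williams, \emph{Bases for cluster algebras from surfaces}. Compos. Math. 149 (2013), 217--263.

\bibitem[MW]{MW} G. Musiker, L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}. Int. Math. Res. Not. IMRN 2013, 2891--2944.

\bibitem[P]{P} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}. Int. Math. Res. Not. IMRN 2013, 2368--2420.

\bibitem[Re]{Re} N. Reading, \emph{Universal geometric cluster algebras from surfaces}. Trans. Amer. Math. Soc. 366 (2014), 6647--6685.

\bibitem[Ri]{Ri} C. Ricke, \emph{On Jacobian algebras associated with the once-punctured torus}. arXiv:1406.4034.

\bibitem[We]{We} D. Weng, \emph{$F$-polynomials of Donaldson-Thomas transformations}. arXiv:2303.03466.

\bibitem[Y]{Y} T. Yurikusa, \emph{Density of $g$-vector cones from triangulated surfaces}. arXiv:1904.12479.

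\end{thebibliography}
\end{document}
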